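\documentclass[11pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\emphdef}[1]{\textbf{\emph{#1}}}

\begin{document}

\title{Contracting a closed curve and its double in a Riemannian 3-sphere: Homotopies cannot be divided in half}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chambers and Liokumovich asked whether there is a function $f$ with the following property. On any Riemannian $3$-sphere, if a closed curve traversed twice can be contracted through curves of length at most $L$, then the curve itself can be contracted through curves of length at most $f(L)$. We show that no such function exists. More generally, every $3$-manifold carries metrics in which short contractions obey, up to any given word length, exactly the relations of a prescribed finitely generated group. The metrics are obtained by stretching space across a foliation whose holonomy is a free group of projective transformations. It follows that the Loop Theorem has no counterpart controlling the lengths of the curves in a contraction.
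\end{abstract}

\section{Introduction}

Several classical facts about homotopies of curves remain true when all curves are required to be short. For instance, the fundamental group of an orientable surface has no element of order two. Answering a question of Rotman, Chambers and Liokumovich~\cite{CL14} prove the corresponding metric statement. If a closed curve $\alpha$ on an orientable Riemannian surface, traversed twice, can be contracted through curves of length at most $L$, then $\alpha$ can be contracted through curves of length at most $L+\eps$, for every $\eps>0$. Later they treat simple curves traversed any number of times~\cite{CL17}.

Nothing of this kind holds on spheres of dimension four or more~\cite[Section~5]{CL14}. Such a sphere contains a projective plane, and one can inflate the metric outside a thin neighborhood of it. The double of a projective line still contracts through short curves. The line itself must leave the neighborhood in order to contract, and it becomes arbitrarily long in doing so.

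Dimension three is the only remaining case, and there this construction is impossible. By a theorem of Papakyriakopoulos~\cite{Pap57}, connected open subsets of $S^3$ have torsion-free fundamental groups. So any neighborhood of a contraction of $2\alpha$ already contains a contraction of $\alpha$. The issue is whether the latter can be made short.

\subsection{Our result}

Let $m\alpha$ denote the curve $\alpha$ traversed $m$ times. The following question is posed in the introduction of~\cite{CL14}. To our knowledge, it has remained open.

\medskip\noindent\textbf{Question} (Chambers and Liokumovich). \emph{Is there a function $f$ such that, for every Riemannian metric on $S^3$, if $2\alpha$ can be contracted through curves of length at most $L$, then $\alpha$ can be contracted through curves of length at most $f(L)$?}
\medskip

The \emphdef{height} $h(\gamma)$ of a closed curve $\gamma$ is the infimum of the numbers $L$ such that $\gamma$ can be contracted through closed curves of length at most $L$.

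\begin{Theorem}\label{T:cyclic}
Let $m\ge2$ be an integer and let $K,\eps>0$. There are a Riemannian metric on $S^3$ and a smooth unknotted simple closed curve $\alpha$ of length one such that $h(m\alpha)\le m+\eps$ and $h(\alpha)\ge K$.
\end{Theorem}

Thus the answer is negative. By scaling, no finite value of $f(L)$ works for any $L>0$. The upper bound is optimal up to $\eps$, since $m\alpha$ has length $m$.

Cyclic groups play no special role here. In a bouquet of loops $x_1,\dots,x_n$, a word $w$ in the letters $x_i^{\pm1}$ describes a closed curve, which we also call $w$. We write $|w|$ for its number of letters.

\begin{Theorem}\label{T:main}
Let $M$ be a smooth $3$-manifold, let $G$ be a group generated by $x_1,\dots,x_n$, and let $N,K,\eps>0$. There are a Riemannian metric on $M$ and an embedded bouquet of loops $x_1,\dots,x_n$, each of length one, such that every word $w$ with $|w|\le N$ satisfies
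\[
h(w)\le |w|+\eps\quad\text{if $w=1$ in $G$},\qquad\qquad h(w)\ge K\quad\text{if $w\ne1$ in $G$}.
\]
\end{Theorem}

The group $G$ may be finite, may fail to be residually finite, and may have an unsolvable word problem. The restrictions that hold for fundamental groups of subsets of $S^3$ therefore leave no trace on heights.

The construction for Theorem~\ref{T:cyclic} is easy to picture. Draw a figure eight in a horizontal plane, with lobes $x$ and $y$, and erect a tall vertical wall over it. Fill the lobe $y$ with a disk at the bottom, and fill both lobes at the top. Foliate the wall by ramps that rise by $\delta$ along $x$ and by $m\delta$ along $y$. In the middle part of the wall, make it very expensive to move across the ramps. The curve $x^m$ can pick up a copy of $y^{-1}$ at the bottom. It then closes up on a ramp, so it can be slid to the top and contracted there. The curve $x$ fails to close up on a ramp, however many copies of $y$ it picks up. For Theorem~\ref{T:main}, we replace these translations by non-commuting maps.

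Two consequences are given in the last section. The simple curve provided by the Loop Theorem cannot be chosen with controlled height (Theorem~\ref{T:loop}). Also, on $\R^3$, a single complete metric already rules out every function $f$ (Theorem~\ref{T:complete}).

\subsection{Related work}

\paragraph{The earlier result in dimension three.}
The closest result is due to Chambers and Liokumovich~\cite[Proposition~5.4]{CL14}. They give metrics on $S^3$ for which short homotopies can make $2\alpha$ shorter than any curve that $\alpha$ can reach, even through much longer curves. That statement concerns shortening $2\alpha$, rather than contracting it. We use their device of inflating the metric to confine a homotopy to a chosen region. The new point is to stop $\alpha$ inside a region in which it is contractible.

\paragraph{Heights of contractions.}
Frankel and Katz~\cite{FK93} show that the height of the boundary of a Riemannian disk is not bounded in terms of its length and the diameter of the disk. Liokumovich, Nabutovsky, and Rotman~\cite{LNR15} give a bound that also involves the area. The analogue of height in group theory is the free filling length of Bridson and Riley~\cite{BR07}. Nabutovsky~\cite{Nab96} uses the complexity of the fundamental group to produce contractible curves that are hard to contract. In Theorem~\ref{T:main}, the group is unrelated to the topology of $M$.

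\paragraph{Actions on the line.}
Our foliations are suspensions of local actions of a free group on the line, which is a standard construction~\cite{CC00}. Actions on the line are used to lift curves from a graph to its product with $\R$ in the stackings of Louder and Wilton~\cite{LW17}. Our way of detecting a non-trivial word by the first non-zero term of a power series goes back to Magnus~\cite{Mag35}.

\subsection{Outline}

Section~\ref{S:prelim} fixes the notation. In Section~\ref{S:filter}, we reduce the construction of the metric to that of a one-form, which we call a filter. Section~\ref{S:cyclic} gives a filter for a cyclic group and proves Theorem~\ref{T:cyclic}. Sections~\ref{S:holonomy} and~\ref{S:general} deal with arbitrary groups. Section~\ref{S:ext} contains the consequences and some remaining questions.

\section{Preliminaries and Notations}\label{S:prelim}

\subsection{Curves and contractions}

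All curves are rectifiable. A \emphdef{contraction} of a closed curve is a continuous free homotopy, through rectifiable closed curves, from that curve to a constant curve. Our lower bounds apply to all contractions in this sense, and the contractions that we construct are piecewise smooth.

We write $\R^3=\R^2\times\R$, with last coordinate $z$ and Euclidean metric $g_0$. A curve in $\R^3$ is written $\gamma=(c,z)$, where $c$ is its projection to the plane. If $\omega$ is a one-form, then $\int_\gamma|\omega|$ stands for $\int|\omega(\gamma'(s))|\,ds$, computed in any Lipschitz parameterization.

\subsection{A planar bouquet}\label{S:bouquet}

Fix numbers $K\ge1$ and $\eps\in(0,1)$, and a finite presentation
\[
G=\langle x_1,\dots,x_n\mid r_1,\dots,r_k\rangle .
\]
Choose $n+k$ closed convex disks in the plane, with piecewise smooth boundaries passing through the origin $o$. We require that any two of them meet only at $o$ and are not tangent there. Their boundaries are loops based at $o$, which we name $x_1,\dots,x_n,y_1,\dots,y_k$. We give each $x_i$ length $1$ and each $y_j$ length $\eps/2$.

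Let $B$ be the union of these loops, let $\Delta$ be the union of all the disks, and let $\Delta_y$ be the union of the disks bounded by the $y_j$. By convexity, the homotheties with center $o$ and ratio in $[0,1]$ map each disk into itself.

Let $\Sigma$ be a compact smooth regular neighborhood of $B$ in the plane, and let $\Sigma^+=\Sigma\cup\Delta_y$. The group $\pi_1(\Sigma,o)$ is free on the $x_i$ and the $y_j$. The group $\pi_1(\Sigma^+,o)$ is free on the $x_i$, so it maps onto $G$. A closed curve in $\Sigma^+\times\R$ is \emphdef{essential} if its projection determines a non-trivial conjugacy class of $G$. This property is invariant under free homotopy in $\Sigma^+\times\R$.

For each $j$, let $c_j$ be the loop $r_j\,y_j^{-1}$ in $B$. We parameterize it by arclength on $[0,\ell_j]$, where $\ell_j=|r_j|+\eps/2$.

\section{From Filters to Metrics}\label{S:filter}

A \emphdef{filter} is a smooth one-form $\omega$ on $\R^3$ with the following two properties.
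\begin{description}
\item[(F1)] There is $\mu>0$ such that $\int_\gamma|\omega|\ge\mu$ for every essential closed curve $\gamma$ in $\Sigma\times\R$ that meets the plane $z=0$ and has Euclidean length at most $K$.
\item[(F2)] For each $j$ there is a piecewise smooth family of functions $z_{j,t}\colon[0,\ell_j]\to\R$, indexed by $t\in[-K-2,2]$, such that
\[
z_{j,t}(0)=z_{j,t}(\ell_j)=t,\qquad \int_0^{\ell_j}|z_{j,t}'|\le\eps/2,
\]
and the closed curve $(c_j,z_{j,t})$ is tangent to the kernel of $\omega$.
\end{description}

Put $z_0=-K-3$, and define two compact subsets of $\R^3$:
\begin{align*}
X&=\bigl(\Delta_y\times\{z_0\}\bigr)\ \cup\ \bigl(B\times[z_0,3]\bigr)\ \cup\ \bigl(\Delta\times\{3\}\bigr),\\
W&=\bigl(\Sigma^+\times[z_0-1,z_0+1]\bigr)\ \cup\ \bigl(\Sigma\times[z_0-1,0]\bigr).
\end{align*}
The short contractions will take place in $X$, and the essential curves will be trapped in $W$. From now on, a word in the $x_i$ also denotes the corresponding closed curve in $B\times\{z_0\}$.

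\begin{Proposition}\label{P:metric}
Assume that a filter exists. Then there is a Riemannian metric $g\ge g_0$ on $\R^3$ with the following property. Identify $\R^3$ with an open subset of a $3$-manifold $M$, and give $M$ any Riemannian metric that equals $g$ on $W\cup X$. Then:
\begin{enumerate}
\item each loop $x_i$ has length one;
\item each $r_j$ has a contraction in $X$ through curves of length at most $|r_j|+\eps$;
\item no essential closed curve in $W$ has a contraction in $M$ through curves of length at most $K$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $S$ be the boundary of $W$ with $(\operatorname{int}\Sigma)\times\{0\}$ removed. This set is compact. It is disjoint from $X$, because $X$ meets $\partial W$ only in $B\times\{0\}$. Choose $\rho>0$ such that the Euclidean distance from $S$ to $X$ is at least $2\rho$. We also take $\rho$ so small that every closed curve of $\Sigma^+$ contained in a Euclidean disk of radius $\rho$ is contractible in $\Sigma^+$.

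Choose a smooth function $\Lambda\colon\R^3\to[1,\infty)$ that equals $1$ on $X$ and is at least $2K/\rho$ at all points at distance at least $\rho$ from $X$. Choose a smooth function $\chi\colon\R\to[0,1]$ that equals $1$ on $[-K,0]$ and vanishes outside $[-K-1,1]$. With $\omega$ and $\mu$ as in the definition of a filter, put $\lambda=2K/\mu$ and
\[
g=\Lambda^2\bigl(g_0+\lambda^2\chi(z)\,\omega\otimes\omega\bigr).
\]
This is a smooth Riemannian metric, and $g\ge g_0$. A curve in $X$ has its Euclidean length if it avoids the slab $-K-1<z<1$, and also if it is tangent to the kernel of $\omega$. In particular, the first assertion holds.

We now contract $r_j$. By (F2), the function $z_{j,t}$ stays within $1/2$ of $t$.
\begin{enumerate}
\item[(a)] At level $z_0$, append to $r_j$ the constant loop at $o$, and let it grow by homotheties into $y_j^{-1}$. We reach the curve $(c_j,z_0)$.
\item[(b)] Interpolate linearly between the last coordinates of $(c_j,z_0)$ and $(c_j,z_{j,-K-2})$.
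\item[(c)] Follow the curves $(c_j,z_{j,t})$ as $t$ increases from $-K-2$ to $2$.
\item[(d)] Interpolate linearly between the last coordinates of $(c_j,z_{j,2})$ and $(c_j,3)$.
\item[(e)] At level $3$, shrink $c_j$ to $o$ by homotheties.
\end{enumerate}
All these curves lie in $X$. Each has a projection of length at most $\ell_j$ and vertical variation at most $\eps/2$, so its Euclidean length is at most $|r_j|+\eps$. The curves of step (c) are tangent to the kernel of $\omega$, and the others avoid the slab. This proves the second assertion.

For the third, suppose that $(\gamma_t)_{t\in[0,1]}$ is a contraction of an essential curve $\gamma_0\subseteq W$ through curves of length at most $K$. Since $W\subseteq\Sigma^+\times\R$, the contraction cannot stay in $W$. Let $t_0$ be the first time at which $\gamma_t$ meets $\partial W$. Up to that time the homotopy stays in $W$. Hence $\gamma:=\gamma_{t_0}$ is contained in $W$ and is essential. It meets either $S$ or $\Sigma\times\{0\}$.

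Suppose that $\gamma$ passes through a point $p\in S$. On the Euclidean ball of radius $\rho$ about $p$ we have $\Lambda\ge2K/\rho$. If $\gamma$ left this ball, its length would be at least $2K$. So $\gamma$ stays in the ball. Its projection is then contractible in $\Sigma^+$, which is impossible for an essential curve.

Suppose that $\gamma$ meets $\Sigma\times\{0\}$. Its Euclidean length is at most $K$, so $z\ge-K$ along $\gamma$. As $z_0+1<-K$, the curve lies in $\Sigma\times[-K,0]$, where $\chi=1$. By (F1), its length is at least $\lambda\int_\gamma|\omega|\ge\lambda\mu=2K$. This is again a contradiction.
\end{proof}

A metric on $M$ that equals $g$ on the compact set $W\cup X$ always exists, by a partition of unity. It thus remains to construct filters.

\section{The Case of a Single Curve}\label{S:cyclic}

For a cyclic group, a closed one-form suffices.

\begin{proof}[Proof of Theorem~\ref{T:cyclic}]
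We may assume that $K\ge1$ and $\eps<1$. Use the presentation $\langle x\mid x^m\rangle$ of $\Z/m$, and take for $x$ a round circle. There is one further loop $y$, and $c_1=x^my^{-1}$. Let $\eta$ be a smooth one-form on the plane that is closed on $\Sigma$ and satisfies
\[
\int_x\eta=1,\qquad\int_y\eta=m.
\]
A suitable combination of the angle forms about the two holes of $\Sigma$, modified away from $\Sigma$, will do. For $\delta>0$, put $\omega=dz-\delta\eta$.

Let $\gamma$ be an essential closed curve in $\Sigma\times\R$. Its projection is homologous in $\Sigma$ to $px+qy$, where $p$ is not divisible by $m$. Then $p+mq$ is a non-zero integer, so
\[
\int_\gamma|\omega|\ \ge\ \Bigl|\int_\gamma\omega\Bigr|\ =\ \delta\,|p+mq|\ \ge\ \delta .
\]
This is (F1). For (F2), put $z_{1,t}(s)=t+\delta\int_0^s\eta(c_1')$. The resulting curve is tangent to the kernel of $\omega$, and it is closed because $\int_{c_1}\eta=m-m=0$. Its vertical variation is at most $\eps/2$ once $\delta$ is small enough.

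Hence $\omega$ is a filter. Apply Proposition~\ref{P:metric} with $M=S^3=\R^3\cup\{\infty\}$, and let $\alpha$ be the circle $x$ at level $z_0$.
\end{proof}

\section{A Free Group of Holonomies}\label{S:holonomy}

We return to an arbitrary finite presentation. A closed one-form only sees homology, so we replace it by a flat connection.

\subsection{The connection}

Let $F(a,b)$ be the free group on two letters. Let $\sigma$ be the homomorphism from $\pi_1(\Sigma,o)$ to the free group on the $x_i$ given by $\sigma(x_i)=x_i$ and $\sigma(y_j)=r_j$. Compose it with the injective homomorphism $x_i\mapsto a^iba^{-i}$ to get
\[
\kappa\colon\pi_1(\Sigma,o)\to F(a,b).
\]

\begin{Fact}\label{F:kappa}
We have $\kappa(c_j)=1$ for every $j$. The projection of an essential closed curve in $\Sigma\times\R$ has a non-trivial image under $\kappa$, up to conjugacy.
\end{Fact}

Indeed, $\sigma(c_j)=r_jr_j^{-1}=1$. Moreover, replacing each $y_j$ by $r_j$ and deleting each $y_j$ give the same homomorphism to $G$. So a loop killed by $\sigma$ is not essential.

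We realize $\kappa$ by two one-forms. For each loop $e$ of the bouquet and each letter of the word $\kappa(e)$, choose a small rectangle $[0,1]\times[-1,1]$ in $\Sigma$. It meets $B$ in $[0,1]\times\{0\}\subseteq e$ and meets $\partial\Sigma$ in $[0,1]\times\{\pm1\}$. The rectangles are pairwise disjoint, avoid $o$, and occur along $e$ in the order of the letters.

On each rectangle, take the differential of a function of the first coordinate that is constant near $0$ and near $1$. Normalize it so that its integral along $e$ is the exponent, $1$ or $-1$, of the letter. Let $\eta_a$ be the sum of these forms over the letters $a^{\pm1}$, and let $\eta_b$ be the sum over the letters $b^{\pm1}$. These are smooth closed forms on $\Sigma$ with disjoint supports. Let $A$ be an upper bound for their Euclidean norms on $\Sigma$, and extend them smoothly to the plane in any way.

Let $\delta\in(0,1]$. For a Lipschitz path $c\colon[0,\ell]\to\Sigma$, define $P_c(s)$ by
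\[
P_c'=\delta\begin{pmatrix}0&\eta_a(c')\\ \eta_b(c')&0\end{pmatrix}P_c,\qquad P_c(0)=I,
\]
and call $P(c):=P_c(\ell)$ the \emphdef{holonomy} of $c$. Since $d\eta_a=d\eta_b=0$ and $\eta_a\wedge\eta_b=0$ on $\Sigma$, this connection is flat. So $P(c)$ depends only on the homotopy class of $c$ with fixed endpoints. If $c$ is a loop based at $o$, then $P(c)$ is obtained by reading $\kappa(c)$ from right to left and substituting
\begin{equation}\label{E:matrices}
a\mapsto\begin{pmatrix}1&\delta\\0&1\end{pmatrix},\qquad b\mapsto\begin{pmatrix}1&0\\\delta&1\end{pmatrix}.
\end{equation}
Finally, if $c$ has length at most $L$, then
\begin{equation}\label{E:near}
\|P_c(s)-I\|\le e^{\delta AL}-1\quad\text{for all $s$}.
\end{equation}

\subsection{A direction moved by all short loops}

We use the following classical result.

\begin{Theorem}[Sanov~\cite{San47}]\label{T:sanov}
For $\delta=2$, the two matrices in~\eqref{E:matrices} freely generate a free group.
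\end{Theorem}

Fix a transcendental number $\theta\in(0,1)$, and let $\xi$ be the column vector $(\theta,1)$. In the next lemma it matters that the basepoint is arbitrary.

\begin{Lemma}\label{L:moved}
For every sufficiently small $\delta>0$ there is $\nu>0$ with the following property. If $c$ is a loop in $\Sigma$ of length at most $K$, based at any point, whose image under $\kappa$ is a non-trivial conjugacy class, then
\[
|\det(P(c)\xi,\xi)|\ge\nu .
\]
\end{Lemma}

\begin{proof}
Let $L_0$ be such that $o$ can be joined to every point of $\Sigma$ by a path in $\Sigma$ of length at most $L_0$. Let $\beta$ be such a path to the basepoint of $c$. The loop $\beta c\beta^{-1}$ has length at most $K+2L_0$. Since $\Sigma$ is compact, such loops represent only finitely many elements of $\pi_1(\Sigma,o)$. It is therefore enough to treat the loops for which $\kappa(\beta c\beta^{-1})$ is one fixed element $v\ne1$.

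The holonomy $V(\delta)$ of $\beta c\beta^{-1}$ depends only on $v$. By~\eqref{E:matrices}, its entries are polynomials in $\delta$ with integer coefficients, $\det V=1$, and $V(0)=I$. The reverse of a non-trivial reduced word is non-trivial, so $V(2)\ne I$ by Theorem~\ref{T:sanov}. Thus
\[
V(\delta)=I+\delta^dY+O(\delta^{d+1})
\]
for some $d\ge1$ and some non-zero integer matrix $Y$. From $\det V=1$ we get $\operatorname{tr}Y=0$, so $Y$ is not a scalar matrix. Since $\theta$ is transcendental,
\[
\det(Y\xi,\xi)=-Y_{21}\theta^2+(Y_{11}-Y_{22})\theta+Y_{12}\ne0 .
\]

Now $P(c)=P(\beta)V(\delta)P(\beta)^{-1}$. By~\eqref{E:near}, $P(\beta)^{\pm1}=I+O(\delta)$, uniformly in $\beta$. Hence $P(c)=I+\delta^dY+O(\delta^{d+1})$, and
\[
\det(P(c)\xi,\xi)=\delta^d\det(Y\xi,\xi)+O(\delta^{d+1}),
\]
uniformly in $c$. For small $\delta$, the absolute value of the right-hand side is at least $\delta^d|\det(Y\xi,\xi)|/2$.
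\end{proof}

\subsection{The associated one-form}

The connection acts on lines through the origin. We let the point at height $z$ represent the line spanned by $(z+\theta,1)$. This leads to the one-form
\begin{equation}\label{E:omega}
\omega=dz-\delta\,\eta_a+\delta\,(z+\theta)^2\,\eta_b .
\end{equation}
The next lemma shows that $\omega$ measures how far a curve is from following the connection.

\begin{Lemma}\label{L:ode}
Let $\gamma=(c,z)$ be a Lipschitz path in $\Sigma\times\R$, and put $\zeta=z+\theta$. Let $(u_1(s),u_2(s))$ be the image of the column vector $(\zeta(0),1)$ under $P_c(s)$, and let $D=u_1-\zeta u_2$. Then $D(0)=0$ and, almost everywhere,
\[
D'=-\delta\,\zeta\,\eta_b(c')\,D-u_2\,\omega(\gamma').
\]
\end{Lemma}

\begin{proof}
Write $\eta_a$, $\eta_b$, and $\omega$ for the values of these forms on the velocity vector. We have $u_1'=\delta\eta_au_2$ and $u_2'=\delta\eta_bu_1$. By~\eqref{E:omega}, $\zeta'=\omega+\delta\eta_a-\delta\zeta^2\eta_b$. Therefore
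\[
D'=u_1'-\zeta'u_2-\zeta u_2'=-\omega u_2+\delta\zeta^2\eta_bu_2-\delta\zeta\eta_bu_1=-\omega u_2-\delta\zeta\eta_bD.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:general}

\begin{Proposition}\label{P:filter}
For every sufficiently small $\delta>0$, the form~\eqref{E:omega} is a filter.
\end{Proposition}

\begin{proof}
Choose $\delta\in(0,1]$ so small that Lemma~\ref{L:moved} applies and that
\begin{equation}\label{E:small}
\delta A(K+4)^2\,\ell_j\le\eps/2\quad\text{for every $j$}.
\end{equation}

We first check (F1). Let $\gamma=(c,z)$ be as in that condition. Parameterize it by Euclidean arclength on $[0,\ell]$, with $\ell\le K$, starting at a point where $z=0$. In the notation of Lemma~\ref{L:ode}, we have $\zeta(0)=\zeta(\ell)=\theta$, so
\[
D(\ell)=\det(P(c)\xi,\xi).
\]
By Fact~\ref{F:kappa} and Lemma~\ref{L:moved}, $|D(\ell)|\ge\nu$. On the other hand, $|\zeta|\le K+1$ and $|\eta_b(c')|\le A$ along $\gamma$, and $|u_2|\le2e^{AK}$ by~\eqref{E:near}. Solving the linear equation of Lemma~\ref{L:ode} gives
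\[
|D(\ell)|\ \le\ e^{A(K+1)K}\cdot2e^{AK}\int_\gamma|\omega| .
\]
So (F1) holds with $\mu=\tfrac12\nu\,e^{-AK(K+2)}$.

We now check (F2). For $t\in[-K-2,2]$, let $z_{j,t}$ be the solution of
\[
z'=\delta\,\eta_a(c_j')-\delta\,(z+\theta)^2\,\eta_b(c_j'),\qquad z(0)=t .
\]
As long as $|z-t|\le1$, we have $|z+\theta|\le K+4$. The two forms have disjoint supports, so then $|z'|\le\delta A(K+4)^2$. By~\eqref{E:small}, the solution exists on all of $[0,\ell_j]$ and has variation at most $\eps/2$. It depends smoothly on $t$, and the path $(c_j,z_{j,t})$ is tangent to the kernel of $\omega$.

It remains to see that this path is closed. By Lemma~\ref{L:ode}, the function $D$ vanishes identically along it. By Fact~\ref{F:kappa}, $P(c_j)=I$, so $u_1(\ell_j)=t+\theta$ and $u_2(\ell_j)=1$. The equality $D(\ell_j)=0$ now reads $z_{j,t}(\ell_j)=t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
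We may assume that $K\ge1$ and $\eps<1$. Let $r_1,\dots,r_k$ be all the non-empty words of length at most $N$ that are trivial in $G$. Apply Propositions~\ref{P:filter} and~\ref{P:metric} to the presentation
\[
G'=\langle x_1,\dots,x_n\mid r_1,\dots,r_k\rangle,
\]
identifying $\R^3$ with an open ball of $M$. A non-empty word of length at most $N$ that is trivial in $G$ is one of the $r_j$, so its height is at most $|w|+\eps$. Since $G'$ maps onto $G$, a word that is non-trivial in $G$ is non-trivial in $G'$. It is therefore an essential curve in $W$, and its height is at least $K$.
\end{proof}

\section{Extensions and Remaining Questions}\label{S:ext}

\subsection{The Loop Theorem}

Suppose that a closed curve on the boundary of a $3$-manifold $M$ is contractible in $M$ but not in $\partial M$. The Loop Theorem~\cite{Pap57b,Pap57} provides a \emph{simple} closed curve with the same two properties. Meeks and Yau~\cite{MY80} prove a version that controls the area of the spanning disk. No version can control the height.

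\begin{Theorem}\label{T:loop}
For all $K,\eps>0$ there is a Riemannian solid torus $M$ with the following properties. Some closed curve on $\partial M$ that is non-contractible in $\partial M$ has height at most $2+\eps$ in $M$. Every simple closed curve on $\partial M$ that is non-contractible in $\partial M$ and contractible in $M$ has height at least $K$ in $M$.
\end{Theorem}

\begin{proof}
Take the metric on $S^3$ and the round circle $\alpha$ from Section~\ref{S:cyclic}, with $m=2$. Translate $\alpha$ downwards by a small distance $\tau$, and let $T$ be the closed Euclidean $\tau$-neighborhood of the translated circle. For small $\tau$, this is an unknotted solid torus contained in $W$. It meets the half-space $z\ge z_0$ exactly in $\alpha$.

Let $M$ be the complement of the interior of $T$ in $S^3$. This is a solid torus with meridian $\alpha$, and it contains $X$. So $2\alpha$, which is non-contractible in $\partial M$, has height at most $2+\eps$ in $M$.

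A simple closed curve as in the statement is homotopic in $\partial M$ to $\alpha$ or to its reverse. Since $\partial M\subseteq W$, it is an essential curve in $W$. By Proposition~\ref{P:metric}, it has no contraction through curves of length at most $K$ in $S^3$, and hence none in $M$.
\end{proof}

\subsection{A single metric}

Proposition~\ref{P:metric} prescribes the metric only on a compact set, so several examples can be placed side by side.

\begin{Theorem}\label{T:complete}
There is a complete Riemannian metric on $\R^3$ with simple closed curves $\alpha_1,\alpha_2,\dots$ of length one such that $h(2\alpha_i)\le3$ and $h(\alpha_i)\ge i$ for every $i$.
\end{Theorem}

\begin{proof}
Perform the construction of Section~\ref{S:cyclic} with $m=2$, $\eps=1/2$, and $K=i$, for each $i\ge1$. Translate the resulting sets $W\cup X$ into a locally finite family of disjoint open balls. By a partition of unity, there is a metric that equals the prescribed one on each of these sets and is everywhere at least $g_0$. This metric is complete, and Proposition~\ref{P:metric} applies to each ball.
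\end{proof}

\subsection{What is not covered}

Our argument gives no control, independent of $K$, on the diameter or the volume of the metrics. We do not know whether $h(\alpha)$ can be bounded on $S^3$ in terms of $h(2\alpha)$ together with these two quantities. Our contraction of $2\alpha$ also carries the whole curve far from its initial position. We leave open the variant of the question in which $2\alpha$ is assumed to contract through short loops with a fixed basepoint.

\end{document}
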